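\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\cx}{{\mathcal X}}
\newcommand{\bR}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\Mag}{\operatorname{Mag}}
\newcommand{\El}{\operatorname{El}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pf}[1]{\medskip\noindent{\it Proof of #1.}\ }
\newcommand{\step}[1]{\medskip\noindent{\it Step} #1.\ }

\begin{document}

\title{The sharp partition of electric and magnetic energy for a charged ball in SU(2) gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A static charge in a non-abelian gauge theory can lower its energy by surrounding itself with a magnetic field. Mandula \cite{Ma} discovered the underlying instability of the Coulomb solution, and Sikivie and Weiss \cite{SW} described a competing solution with the tail of a magnetic dipole. See \cite{AC} for a recent account of the instability, and \cite{RSS} for the same field energy in a many-body setting. Taubes \cite{T} studied the least energy of a uniformly charged ball and found the orders of magnitude of its electric and magnetic parts at large coupling.

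This article computes the least energy up to an error that tends to zero, and shows that outside the ball it is asymptotically one quarter magnetic and three quarters electric. It also triples the range of the squared coupling in which the Coulomb solution is known to be the minimizer. Theorem 1 states these results. Theorem 2 shows that the dipole solution analyzed in \cite{T} is not the minimizer at large coupling.

The setting is that of \cite{T}. Give $su(2)$ the norm $|\tau|^2=-2\,{\rm trace}(\tau^2)$, and fix an orthonormal basis with $[\tau^1,\tau^2]=\tau^3$ and cyclically. An $su(2)$ valued 1-form $A$ on $\bR^3$ has magnetic field $B_A=*(dA+A\wedge A)$ and covariant derivative $\na_A=d+[A,\cdot\,]$. Let $\ca$ consist of those $A$ of class $H^1_{\rm loc}$ that vanish where $r\le1$, are smooth where $r>1$, and have $B_A\in L^2$. Gauge transformations are required to be the identity on the unit ball. Let $\rho$ equal $3(4\pi)^{-1}\tau^1$ on that ball and zero elsewhere, and let $\Psi_A$ be the unique solution of $-\Delta_A\Psi_A=\rho$ with $\Psi_A\in L^6$ and $\na_A\Psi_A\in L^2$. For a coupling constant $g>0$ and a set $U\subset\bR^3$, put
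\[
\Mag(U)=\frac1{2g^2}\int_U|B_A|^2,\qquad \El(U)=\frac{g^2}2\int_U|\na_A\Psi_A|^2 .\tag{1}
\]
The energy is $\ce(A)=\Mag(\bR^3)+\El(\bR^3)$, and the Coulomb solution is $A=0$.

According to Theorem 1 of \cite{T}, the Coulomb solution minimizes $\ce$ when $g^2\le\sqrt2\,\pi$ and does not when $g^2>6\pi$. In the latter range,
\[
c^{-1}g\le \inf_\ca\ce-\frac{g^2}{40\pi}\le cg\tag{2}
\]
with an unspecified constant $c$. For a minimizer, the magnetic energy and the exterior electric energy both lie between $c^{-1}g$ and $cg$, and $|\Psi_A|\le cg^{-1/2}r^{-1}$ where $r\ge2$. I know of no later improvement of these statements.

The sharp constants come from the following system on $[0,\infty)$:
\[
a''=-u^2a,\qquad u''=a^2u,\qquad a(0)=0,\qquad u'(0)=-1.\tag{3}
\]
Lemma 5 shows that there is exactly one solution such that $a>0$ on $(0,\infty)$ and $u,u',a'$ decay exponentially. Set
\[
u_0=u(0),\quad a_\infty=\lim_{t\to\infty}a(t),\quad C_1=\frac{u_0}{3\sqrt\pi},\quad C_0=\frac{2u_0^2-a_\infty^2}6,\quad \ve=\frac{2\sqrt\pi}g.\tag{4}
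\]

\begin{theorem}
For every $g>0$ and $A\in\ca$,
\[
\ce(A)\ge\ce(0)+\Big(1-\frac{g^4}{18\pi^2}\Big)\Mag(\bR^3).\tag{5}
\]
Thus the Coulomb solution minimizes $\ce$ when $g^2\le3\sqrt2\,\pi$, and it is the only minimizer up to gauge when $g^2<3\sqrt2\,\pi$. There is also a constant $c$ such that, when $g\ge c$,
\[
-\frac cg\ \le\ \inf_\ca\ce-\Big(\frac{g^2}{40\pi}+C_1g-C_0\Big)\ \le\ \frac{c\ln g}g.\tag{6}
\]
For such $g$, every $A\in\ca$ with $\ce(A)\le\inf_\ca\ce+g^{-1}$, and so every minimizer, has the following properties.\hfill{\rm(7)}
\begin{itemize}
\item $0\le\El(r\le1)-g^2(40\pi)^{-1}\le cg^{-1}\ln g$.
\item $|\Mag(r\ge1)-\frac14C_1g|+|\El(r\ge1)-\frac34C_1g|\le c(\ln g)^{1/2}$.
\item If $J\subset[0,\infty)$ is measurable and $U_J=\{r=1+\ve t:t\in J\}$, then
\[
\Big|\Mag(U_J)-\frac1{2\ve}\int_Ja'^2\Big|+\Big|\El(U_J)-\frac1{2\ve}\int_J(u'^2+a^2u^2)\Big|\le c(\ln g)^{1/2}.
\]
\item The region $r\ge1+cg^{-1}\ln g$ carries total energy at most $cg^{-1}\ln g$.
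\item $|\Psi_A|\le cg^{-3/2}(\ln g)^{1/2}r^{-1}$ where $r\ge2$.
\end{itemize}
\end{theorem}

A numerical solution of (3) gives $u_0\approx1.82$ and $a_\infty\approx0.94$, so $C_1\approx0.342$ and $C_0\approx0.95$. No proof uses these decimals, nor the existence of a minimizer. Two questions are left open: whether the Coulomb solution minimizes when $3\sqrt2\,\pi<g^2\le6\pi$, and whether the logarithm in (6) is needed.

Much of \cite{T} concerns the set $\ca_0\subset\ca$ of forms $\alpha(r,\theta)\sin\theta\,d\varphi\,\tau^2$ and their gauge transforms, where $\theta,\varphi$ are the spherical angles. Theorem 2 of that paper describes the minimizer of $\ce$ on $\ca_0$, a solution of dipole type, and the introduction suggests that its energy may equal $\inf_\ca\ce$. At large $g$ it does not. Put $b_n=4^{-n}\binom{2n}n$ and
\[
\Gamma=\frac{\pi^2}8\sum_{n\ge0}\frac{4n+3}{n+1}\,b_n^2b_{n+1}^2\approx1.29 .\tag{8}
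\]

\begin{theorem}
The two infima obey
\[
\lim_{g\to\infty}\Big(\inf_{\ca_0}\ce-\inf_\ca\ce\Big)=\tfrac12a_\infty^2\Gamma>0.\tag{9}
\]
In particular, when $g$ is large, no element of $\ca_0$ minimizes $\ce$ on $\ca$.
\end{theorem}

The proof shows where the gap comes from. Screening the charge requires a tangential potential of length about $a_\infty/\ve$ just outside the ball. If this potential points along the parallels, it is not closed, and it creates a long range magnetic field whose energy is the right side of (9). If it points along the meridians, it is closed and no such field appears.

The use of the radial gauge with trial potentials, and the layer thickness $g^{-1}$, come from Sections h and k of \cite{T}. The system (3) is the planar reduction of the static field equations, and no novelty is claimed for it. The other tools are classical: Bochner's identity, Jacobi's ground state substitution, and the commutator bound for magnetic Laplacians (see \cite{AHS}).

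Section a contains preliminaries, and Section b proves the inequality behind (5). Sections c--f treat large $g$, and Section g treats $\ca_0$. Section h assembles the two theorems. Throughout, $c$ is a constant that does not depend on $g$ and may increase from line to line.

\section*{a) Trial potentials and the radial gauge}

Let $\ch_A$ be the space of $su(2)$ valued $\Psi\in L^6(\bR^3)$ with $\na_A\Psi\in L^2$. The Kato and Sobolev inequalities give $\|\Psi\|_6\le c\|\na_A\Psi\|_2$, and compactly supported elements are dense. The potential $\Psi_A$ is characterized by $\int\langle\na_A\Psi_A,\na_A\Psi\rangle=\int\langle\rho,\Psi\rangle$ for all $\Psi\in\ch_A$. Hence every $\Psi\in\ch_A$ obeys
\[
\tfrac12\int|\na_A\Psi_A|^2=\int\langle\rho,\Psi\rangle-\tfrac12\int|\na_A\Psi|^2+\tfrac12\int|\na_A(\Psi_A-\Psi)|^2.\tag{10}
\]

Call $A\in\ca$ {\it regular} if it is smooth on $\bR^3$ and vanishes near the closed unit ball. Say that $A$ is in {\it radial gauge} if $A(\pa_r)=0$. Parallel transport along rays puts any regular $A$ in radial gauge and keeps it regular. By the next lemma, it is enough to prove the energy estimates for such forms.

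\begin{lemma}
Given $A\in\ca$, there are regular $A_n\in\ca$ with $B_{A_n}\to B_A$ and $\na_{A_n}\Psi_{A_n}\to\na_A\Psi_A$ in $L^2$.
\end{lemma}

\pf{Lemma 3}
Let $\beta$ be a smooth cutoff that equals 1 where $r\le2$ and is supported where $r<3$. Then $\beta A\in H^1_0(\{1<r<3\})$. Replace $\beta A$ by smooth, compactly supported approximations to obtain $A_n$. The differences $A_n-A$ have support in a fixed ball and tend to zero in $H^1$, so $B_{A_n}\to B_A$. Also,
\[
\|\na_{A_n}\Psi-\na_A\Psi\|_2\le\|A_n-A\|_3\|\Psi\|_6\le o(1)\|\na_A\Psi\|_2 .
\]
Thus $\ch_{A_n}=\ch_A$, and the inner products converge uniformly on the unit ball of $\ch_A$. The elements $\Psi_{A_n}$ that represent the fixed functional $\int\langle\rho,\cdot\,\rangle$ therefore converge to $\Psi_A$ in $\ch_A$, and the lemma follows.

\section*{b) A bound on screening by the magnetic energy}

This section constructs a trial potential that is almost covariantly constant when $B_A$ is small. Let $A$ be regular and in radial gauge. Put $s=\ln r$ and view $A$ on the cylinder $Z=[0,\infty)\times S^2$ with its product metric. In this section only, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(Z)$ with the measure $e^{-s}ds\,d\Omega$, where $d\Omega$ is the area form.

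Let $D$ be the covariant derivative along $S^2$ defined by $A$ and the Levi-Civita connection. The indices $1,2$ refer to an oriented orthonormal frame on $S^2$, and repeated indices are summed. The curvature $F$ of $A$ has components $G_j=\pa_sA_j$ and $H=F_{12}$, and
\[
M\equiv\int_{\bR^3}|B_A|^2=\|G\|^2+\|H\|^2 .
\]

\begin{proposition}
There is an $su(2)$ valued function $\Phi$ on $Z$, locally of class $H^1$, with $|\Phi|\le1$, with $\Phi=\tau^1$ at $s=0$, and with
\[
\|\pa_s\Phi\|^2+\|D\Phi\|^2\le\tfrac89M.\tag{11}
\]
\end{proposition}

\pf{Proposition 4}
There are four steps.

\step1
It suffices to treat the case where $A$ is independent of $s$ for large $s$. To see this, choose $s_n\to\infty$ with $e^{-s_n}\int_{S^2}|H(s_n,\cdot)|^2\to0$. Replace $A(s)$ by $A(\min(s,s_n))$, and round the corner by a reparametrization of $s$. The resulting values of $M$ converge to the original one. A local weak limit of the corresponding functions $\Phi$ then obeys (11).

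In the case that remains, let $\Phi$ minimize the left side of (11) subject to $\Phi=\tau^1$ at $s=0$. Projection onto the unit ball of $su(2)$ does not increase $|\na_A\Phi|$, so $|\Phi|\le1$. Write
\[
\xi=\pa_s\Phi,\qquad\eta=D\Phi,\qquad\delta=D_j\eta_j .
\]
The Euler--Lagrange equation is
\[
\delta=\xi-\pa_s\xi.\tag{12}
\]
All derivatives of $A$ are bounded on $Z$, so elliptic estimates bound all derivatives of $\Phi$. This justifies the integrations by parts below. Note that $\eta$ and $\delta$ vanish at $s=0$.

\step2
This step derives a Bochner identity. Commuting derivatives gives
\[
\pa_s\eta-D\xi=[G,\Phi],\qquad \pa_s\delta=D_j\pa_s\eta_j+[G_j,\eta_j].
\]
By (12), $(\pa_s\delta,\xi)=(\delta,\xi-\pa_s\xi)=\|\delta\|^2$. Hence $-(\pa_s\eta,D\xi)=\|\delta\|^2-([G_j,\eta_j],\xi)$, and so
\[
\|[G,\Phi]\|^2=\|\pa_s\eta\|^2+\|D\xi\|^2+2\|\delta\|^2-2([G_j,\eta_j],\xi).\tag{13}
\]
Next put
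\[
q=(D_1\eta_1+D_2\eta_2,\ D_1\eta_2-D_2\eta_1),\qquad z=(D_1\eta_1-D_2\eta_2,\ D_1\eta_2+D_2\eta_1).
\]
The norms of $q$ and $z$ do not depend on the frame. One has $|q|^2=|\delta|^2+|[H,\Phi]|^2$ and $|q|^2-|z|^2=2(|\delta|^2-\langle D_i\eta_j,D_j\eta_i\rangle)$. Integrate the last expression by parts on $S^2$, which has curvature 1, to find
\[
\|\delta\|^2+\|[H,\Phi]\|^2=\|z\|^2+2\|\eta\|^2+4(H,[\eta_1,\eta_2]).\tag{14}
\]

\step3
This step controls the cubic terms in (13) and (14). Their integrands are together bounded by
\[
2|G||\eta||\xi|+2|H||\eta|^2\le2|F||\eta||\na_A\Phi| ,
\]
where $|\na_A\Phi|^2=|\xi|^2+|\eta|^2$. Let $f=1-|\Phi|^2\ge0$. Then $|[F,\Phi]|^2\le(1-f)|F|^2$, and (12) gives
\[
-(\pa_s^2-\pa_s+\Delta_{S^2})f=2|\na_A\Phi|^2 .
\]
For $\lambda>0$, multiply this by $|\eta|^2/(f+\lambda)$, integrate by parts and complete the square. The result is the Hardy inequality
\[
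2\,\big\|(f+\lambda)^{-1/2}|\eta|\,|\na_A\Phi|\big\|^2\le\big\|\na|\eta|\big\|^2 .
\]
Apply Young's inequality and let $\lambda\to0$. The cubic terms are seen to total at most $\|f^{1/2}F\|^2+\frac12\|\na|\eta|\|^2$ in absolute value.

At a given point, choose the first frame vector along the spherical gradient of $|\eta|$. That gradient has length at most $|D_1\eta|=\frac12|q+z|$. Therefore
\[
\tfrac12\big|\na|\eta|\big|^2\le\tfrac12|\pa_s\eta|^2+\tfrac18(|q|+|z|)^2\le\tfrac12|\pa_s\eta|^2+|z|^2+\tfrac17|q|^2 .
\]
Add (13) to (14) and use these bounds. The terms with $f$ cancel, as do those with $z$, leaving
\[
M+\tfrac17\|q\|^2\ge\tfrac12\|\pa_s\eta\|^2+\|D\xi\|^2+\|\delta\|^2+2\|\eta\|^2 .
\]
Since $\|q\|^2\le\|\delta\|^2+M-\|G\|^2$, it follows that
\[
\tfrac87M\ge\tfrac12\|\pa_s\eta\|^2+\|D\xi\|^2+\tfrac67\|\delta\|^2+2\|\eta\|^2+\tfrac17\|G\|^2.\tag{15}
\]

\step4
Let $X=\|\eta\|^2$ and $T=\|\xi\|^2$. Integration by parts and (12) give
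\[
(\pa_s\eta,\eta)=\tfrac12X,\qquad-(D\xi,\eta)=(\delta,\xi)=\tfrac12T+\tfrac12\int_{s=0}|\xi|^2\ge\tfrac12T .
\]
Their sum shows that $([G,\Phi],\eta)\ge\frac12(X+T)$. If $X=0$, then $T=0$ and (11) holds. Otherwise, the Cauchy--Schwarz inequality yields
\[
\|\pa_s\eta\|^2\ge\frac X4,\quad\|\delta\|^2\ge\frac T4,\quad\|D\xi\|^2\ge\frac{T^2}{4X},\quad\|G\|^2\ge\frac{(X+T)^2}{4X}.
\]
Insert these in (15) to obtain
\[
M\ge\frac{121}{64}X+\frac{(X+T)^2}{4X}-\frac{X+T}4\ge\Big(\frac{11}8-\frac14\Big)(X+T).
\]
This is (11).

\section*{c) The profile of the boundary layer}

The facts about (3) that are needed later are collected in two lemmas.

\begin{lemma}
The system $(3)$ has exactly one solution such that $a>0$ on $(0,\infty)$ and $u,u',a'$ decay exponentially. It has $u>0$ and $a'>0$, and
\[
\int_0^\infty a'^2=\int_0^\infty a^2u^2=\frac{u_0}3,\qquad\int_0^\infty u'^2=\frac{2u_0}3,\qquad\int_0^\infty tu'^2=C_0.\tag{16}
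\]
\end{lemma}

\begin{lemma}
Let $(a,u)$ be a solution as in Lemma $5$. Let $f$ be a vector valued function on $[0,\infty)$ with $f(0)=0$ and $f'\in L^2$. Then
\[
Q(f)\equiv\int_0^\infty(|f'|^2-u^2|f|^2)=\int_0^\infty a^2|(f/a)'|^2,\tag{17}
\]
and $\int_0^\infty|f'-a'f(1)/a(1)|^2\le c\,Q(f)$.
\end{lemma}

\pf{Lemma 6}
The function $a$ is concave and positive, so $a'(0)>0$. The two integrands in (17) differ by the derivative of $a'|f|^2/a$. This function vanishes at both ends, because $|f(t)|^2\le t\int_0^t|f'|^2$.

For the second claim, put $k=f/a$ and write $f'-a'k(1)=ak'+a'(k-k(1))$. On $[0,1]$, Hardy's inequality gives $\int_0^1|k-k(1)|^2\le4\int_0^1t^2|k'|^2\le cQ(f)$. On $[1,\infty)$, one has $|k-k(1)|^2\le ct\,Q(f)$, and $a'$ decays exponentially.

\pf{Lemma 5}
For large $t_1$, the equations
\[
a(t)=1-\int_t^\infty(s-t)u^2a\,ds,\qquad u(t)=e^{-t}+\int_t^\infty\sinh(s-t)(a^2-1)u\,ds
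\]
define a contraction of the set $\sup_{t\ge t_1}(e^t|a-1|+e^{3t/2}|u-e^{-t}|)\le1$. Its fixed point solves the differential equations in (3), decays as required, and has $0<a<1$, $a'>0$, $u>0$ and $u'<0$.

Continue this solution to the left. These inequalities persist as long as $a>0$. On that interval $u$ solves a linear equation with a bounded coefficient, so there is no blow-up. As $a$ is concave and increasing, it reaches zero at a finite point. Translate that point to $t=0$. Then use the symmetry $(a,u)\mapsto(\lambda a(\lambda t),\lambda u(\lambda t))$ to arrange $u'(0)=-1$.

For uniqueness, set $I(f,v)=v(0)+\frac12\int(f'^2-v'^2-f^2v^2)$. Let $(a,u)$ and $(\tilde a,\tilde u)$ be two solutions. By (17), $I(\tilde a,u)\ge I(a,u)$. Integration by parts gives
\[
I(a,u)-I(a,\tilde u)=\tfrac12\int\big((u-\tilde u)'^2+a^2(u-\tilde u)^2\big).
\]
The same holds with the solutions exchanged, so
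\[
I(a,u)\le I(\tilde a,u)\le I(\tilde a,\tilde u)\le I(a,\tilde u)\le I(a,u).
\]
Hence $\tilde u=u$, and then $\tilde a=a$ by (3).

Finally, $u'^2-a'^2-a^2u^2$ is constant by (3), and so it is zero. Integrate the identities $(aa')'=a'^2-a^2u^2$ and $(uu')'=u'^2+a^2u^2$. Against the weight 1, they give $0$ and $u_0$. Against the weight $t$, they give $-a_\infty^2/2$ and $u_0^2/2$. These linear relations imply (16).

\section*{d) A lower bound for the energy}

This section writes the energy as an explicit function of $g$ plus non-negative terms. From here on, $r=1+\ve t$ and a prime denotes $\pa_t$. Note that $g^2\ve^2=4\pi$. Let $d\sigma=d\Omega/4\pi$, and let $\|\cdot\|$ be the norm of $L^2(S^2,d\sigma)$. The sign $\iint$ denotes integration against $dt\,d\sigma$ over $[0,\infty)\times S^2$, and $\iint_J$ restricts $t$ to $J$.

Define a $C^1$ trial potential by
\[
\Psi_*=\Big(\frac{1-r^2}{8\pi}+\frac{\ve u_0}{4\pi}\Big)\tau^1\ \text{ for }r\le1,\qquad\Psi_*=\frac\ve{4\pi}u(t)\,\tau^1\ \text{ for }r\ge1 .
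\]
Also define
\[
L(g)=\frac{g^2}{40\pi}+\frac1\ve\Big(u_0-\frac12\int_0^\infty r^2u'^2dt\Big)=\frac{g^2}{40\pi}+C_1g-C_0-\frac{\sqrt\pi}g\int_0^\infty t^2u'^2dt,\tag{18}
\]
where the second equality uses (16). The {\it excess} of $A$ is $\cx(A)=\ce(A)-L(g)$.

Let $A\in\ca$ be in radial gauge, and write $A=\ve^{-1}W$. Here $W$ is viewed as a $t$-dependent 1-form on the unit sphere, with $W=0$ at $t=0$. With $d$ the derivative along the sphere, a change of variables gives
\begin{align*}
2\ve\Mag(U_J)&=\iint_J|W'|^2+\ve g^{-2}\int_{U_J}|B_A(\pa_r)|^2,\tag{19}\\
\frac\ve{4\pi}\int_{U_J}|\na_A\Theta|^2&=\iint_J\big(r^2|\Theta'|^2+|\ve\,d\Theta+[W,\Theta]|^2\big)\tag{20}
\end{align*}
for any $su(2)$ valued function $\Theta$. In particular,
\[
\ve g^2\int_{U_J}|\na_A\Psi_*|^2=\iint_J\big(r^2u'^2+u^2|[W,\tau^1]|^2\big).\tag{21}
\]
This is finite since $\|W(t)\|^2\le t\iint|W'|^2$, so $\Psi_*\in\ch_A$. Define $\Xi$ and $N$ by
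\[
\Psi_A=\Psi_*+\frac\ve{4\pi}\Xi,\qquad N=\frac\ve{4\pi}\int_{\bR^3}|\na_A\Xi|^2=\ve g^2\int_{\bR^3}|\na_A(\Psi_A-\Psi_*)|^2 .
\]

\begin{proposition}
If $g>0$ and $A\in\ca$ is in radial gauge, then
\[
2\ve\,\cx(A)=\int_{S^2}Q(W)\,d\sigma+\iint u^2|\langle W,\tau^1\rangle|^2+\ve g^{-2}\int_{\bR^3}|B_A(\pa_r)|^2+N.\tag{22}
\]
Each term on the right is non-negative, and $\ce\ge L(g)$ on all of $\ca$.
\end{proposition}

\pf{Proposition 7}
Take $\Psi=\Psi_*$ in (10) and multiply by $g^2$. The first two terms on the right of (10), restricted to the unit ball, contribute $g^2(40\pi)^{-1}+\ve^{-1}u_0$. Use (21) outside the ball, add (19), and note that $|[W,\tau^1]|^2=|W|^2-|\langle W,\tau^1\rangle|^2$. This gives (22). The first term is non-negative by (17). Lemma 3 extends the inequality $\ce\ge L(g)$ to all of $\ca$.

\medskip
An equation for $\Xi$ is needed when $W=w\,\tau^2$ with $w$ a real 1-form. In this case $\rho+\Delta_A\Psi_*$ vanishes in the ball and equals $(4\pi\ve r^2)^{-1}R$ outside, where
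\[
R=\Big(\big((r^2-1)u'\big)'+(a^2-|w|^2)u\Big)\tau^1-\ve u\,(\dv w)\,\tau^3\tag{23}
\]
and $\dv$ is the divergence on the unit sphere. Therefore
\[
\frac\ve{4\pi}\int_{\bR^3}\langle\na_A\Xi,\na_A\Theta\rangle=\iint\langle R,\Theta\rangle\tag{24}
\]
for smooth, compactly supported $\Theta$. If $R$ is bounded and decays exponentially, then (24) holds for all $\Theta\in\ch_A$, and so $N=\iint\langle R,\Xi\rangle$.

\section*{e) A trial field along the meridians}

The next result shows that $L(g)$ is nearly attained.

\begin{proposition}
If $g\ge c$, there exists $A\in\ca$ with $\cx(A)\le cg^{-1}\ln g$.
\end{proposition}

The trial field has to vanish at the poles. The following lemma controls the effect of this, here and in Section g.

\begin{lemma}
There is a constant $c$ such that, if $k$ is a function on $S^2$ with $\|1-k^2\|\le\lambda\le c^{-1}$, then every $v\in H^1(S^2)$ obeys $\|v\|^2\le c(\|kv\|^2+\lambda^2\|dv\|^2)$.
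\end{lemma}

\pf{Lemma 9}
By the Cauchy--Schwarz and Ladyzhenskaya inequalities,
\[
\|v\|^2\le\|kv\|^2+\lambda\|v^2\|\le\|kv\|^2+c\lambda\|v\|(\|v\|+\|dv\|).
\]
Absorb the factors of $\|v\|$ on the left.

\pf{Proposition 8}
The proof has three steps.

\step1
Put $S=(\sin^2\theta+\ve^2)^{1/2}$ and $\chi=S^{-1}\sin\theta$. The 1-form $\chi\,d\theta$ is smooth and closed on $S^2$. Since $1-\chi^2=\ve^2S^{-2}$ and $|\dv(\chi\,d\theta)|\le2S^{-1}$,
\[
\|1-\chi^2\|\le c\ve,\qquad\ve|\dv(\chi\,d\theta)|\le2,\qquad\|\dv(\chi\,d\theta)\|^2\le c|\ln\ve|.\tag{25}
\]
Take $W=a(t)\chi\,d\theta\,\tau^2$. The form $A=\ve^{-1}W$ is Lipschitz, it is smooth where $r>1$, and $B_A$ decays exponentially. So $A\in\ca$. The first three terms on the right of (22) vanish, and thus $\cx(A)=N/2\ve$. By (23) and (25),
\[
\|R(t)\|\le c\,e^{-t/c}\,\ve|\ln\ve|^{1/2}.\tag{26}
\]

\step2
Let $\zeta=\langle\Xi,\tau^1\rangle+i\langle\Xi,\tau^3\rangle$. This step proves that
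\[
\|\zeta(t)\|^2\le c(1+t)N.\tag{27}
\]
The operator $[\tau^2,\cdot\,]$ acts on $\zeta$ as multiplication by $-i$. Put $P=\ve\pa_\theta-ia\chi$. By (20) and Kato's inequality, $N$ bounds each of $\iint|\zeta'|^2$, $\iint|P\zeta|^2$ and $\ve^2\iint\big|d|\zeta|\big|^2$.

Fix a non-zero, real $\beta\in C_c^\infty(0,1)$ and let $Y=\iint\beta^2|\zeta|^2$. Multiply the identity $(P\zeta)'-P(\zeta')=-ia'\chi\zeta$ by $\beta^2\chi\bar\zeta$ and integrate by parts. As $\chi\pa_\theta$ is a smooth vector field, the poles contribute nothing, and
\[
-i\iint\beta^2a'\chi^2|\zeta|^2=-\iint\chi(\beta^2\bar\zeta)'P\zeta+\iint\beta^2\big(\chi\overline{P\zeta}+\ve\dv(\chi\,d\theta)\,\bar\zeta\big)\zeta' .
\]
On $[0,1]$ one has $a'\ge a'(1)>0$. With (25), this gives $\iint\beta^2\chi^2|\zeta|^2\le c(N+\sqrt{NY})$. Apply Lemma 9 on each sphere, with $k=\chi$ and $v=|\zeta|$, to get $Y\le c(N+\sqrt{NY})$. Hence $Y\le cN$. This and $\iint|\zeta'|^2\le N$ imply (27).

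\step3
The function $R$ has no $\tau^2$ component. So (24), (26) and (27) give
\[
N=\iint\langle R,\Xi\rangle\le c\,\ve|\ln\ve|^{1/2}N^{1/2}.
\]
Thus $\cx(A)=N/2\ve\le c\,\ve|\ln\ve|$.

\section*{f) The partition of the energy}

This section shows that a small excess determines where the energy lies and how it is divided.

\begin{proposition}
Given $c_0$, there is a constant $c$ such that $(7)$ holds whenever $g\ge c$ and $A\in\ca$ has $\cx(A)\le c_0g^{-1}\ln g$.
\end{proposition}

\pf{Proposition 10}
Put $\nu=g^{-1}(\ln g)^{1/2}$. By Lemma 3, in Steps 1--3 we may take $A$ to be regular and in radial gauge. Every term on the right of (22) is then at most $c\nu^2$.

\step1
In the unit ball, $\Xi$ is harmonic, so its gradient is $L^2$ orthogonal there to that of $(1-r^2)\tau^1$. Therefore
\[
\El(r\le1)=\frac{g^2}{40\pi}+\frac1{8\pi}\int_{r\le1}|\na\Xi|^2 .
\]
The last term is at most $N/2\ve$, which proves the first point of (7).

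\step2
Let $m=\Mag(\bR^3)$ and $e=\El(\bR^3)-g^2(40\pi)^{-1}$. Both are non-negative, and
\[
m+e=C_1g-C_0+O(g\nu^2).
\]
The potential $\Psi_A$ does not depend on $g$. So Proposition 7, applied to the same $A$ with the coupling constant $\lambda g$, gives
\[
\lambda^{-2}m+\lambda^2e\ge\lambda C_1g-C_0-cg^{-1}\qquad\text{for }\tfrac12\le\lambda\le2 .
\]
Take $\lambda=1\pm\nu$ and subtract the preceding equality. The result is $|2e-2m-C_1g|\le cg\nu$. Hence $m=\frac14C_1g+O(g\nu)$ and $e=\frac34C_1g+O(g\nu)$. With Step 1, this proves the second point.

\step3
Let $\omega=W(1)/a(1)$, a 1-form on $S^2$. Lemma 6 gives
\[
\iint|W'-a'\omega|^2\le c\nu^2,\qquad\text{and so}\qquad\|W(t)-a(t)\omega\|\le c\nu\sqrt t.\tag{28}
\]
By (19), Step 2 and (16), $\iint|W'|^2=\frac13u_0+O(\nu)=\int a'^2+O(\nu)$. Thus $\|\omega\|=1+O(\nu)$. Now (19) and (28) give
\[
2\ve\Mag(U_J)=\int_Ja'^2+O(\nu),
\]
uniformly in $J$. Next, (28) and the bound $\iint u^2|\langle W,\tau^1\rangle|^2\le c\nu^2$ show that (21) equals $\int_J(u'^2+a^2u^2)+O(\nu)$. Since $N\le c\nu^2$, the triangle inequality gives the same formula for $2\ve\El(U_J)$. This proves the third point.

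For the fourth, let $J=[c_1\ln g,\infty)$, with the constant $c_1$ so large that $\int_J(a'^2+r^2u'^2+tu^2)\le g^{-2}$. Then (19), (21), (28) and the bounds on the terms of (22) give $2\ve(\Mag(U_J)+\El(U_J))\le c\nu^2$.

\step4
Return to the original $A\in\ca$. The fourth point and the inequalities of Kato and Hardy give
\[
\int_{r\ge3/2}r^{-2}|\Psi_A|^2\le4\int_{r\ge3/2}|\na_A\Psi_A|^2\le cg^{-3}\ln g .
\]
The function $|\Psi_A|$ is subharmonic where $r>1$. By the mean value inequality, it is at most $cg^{-3/2}(\ln g)^{1/2}$ on the sphere $r=2$. It also tends to zero at infinity, since it lies in $L^6$. Comparison with a multiple of $r^{-1}$ proves the last point.

\section*{g) Fields along the parallels}

This section computes the least excess in $\ca_0$.

\begin{proposition}
As $g\to\infty$, $\inf_{\ca_0}\cx$ converges to $\frac12a_\infty^2\Gamma$.
\end{proposition}

\pf{Proposition 11}
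Step 1 sets up an expansion, Step 2 proves the upper bound, and Step 3 proves the lower bound.

\step1
Up to gauge, an element of $\ca_0$ has $W=a(t)k(r,\theta)\sin\theta\,d\varphi\,\tau^2$ for some function $k$. Write $\eth k=(\sin\theta)^{-1}\pa_\theta(k\sin\theta)$. By (17), (22) and (23),
\begin{align*}
\cx(A)&=\frac12\int_1^\infty a^2\big(\|\pa_rk\|^2+r^{-2}\|\eth k\|^2\big)dr+\frac N{2\ve},\tag{29}\\
R&=\Big(\big((r^2-1)u'\big)'+a^2u(1-k^2)\Big)\tau^1.\tag{30}
\end{align*}

Let $P_l$ be the Legendre polynomials. The functions
\[
Y_l=-\Big(\frac{2l+1}{l(l+1)}\Big)^{1/2}\pa_\theta\big(P_l(\cos\theta)\big),\qquad l\ge1,
\]
are an orthonormal basis for the functions of $\theta$ in $L^2(d\sigma)$. If $k=\sum k_l(r)Y_l$ is Lipschitz in $\theta$, then $\|\eth k\|^2=\sum l(l+1)k_l^2$. Moreover,
\[
(\pa_rk_l)^2+l(l+1)r^{-2}k_l^2=(\pa_rk_l+lr^{-1}k_l)^2-\pa_r(lr^{-1}k_l^2).
\]
It follows that, for $r_0\ge1$,
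\[
\int_{r_0}^\infty\big(\|\pa_rk\|^2+r^{-2}\|\eth k\|^2\big)dr\ge r_0^{-1}\sum_ll\,k_l(r_0)^2,\tag{31}
\]
with equality when each $k_l$ is a multiple of $r^{-l}$.

The coefficients of the constant function 1 are
\[
y_l=\frac12\Big(\frac{2l+1}{l(l+1)}\Big)^{1/2}\int_0^\pi P_l(\cos\theta)\cos\theta\,d\theta .
\]
By the classical formula $P_l(\cos\theta)=\sum_{j=0}^lb_jb_{l-j}\cos((l-2j)\theta)$, the integral is zero for even $l$ and equals $\pi b_nb_{n+1}$ for $l=2n+1$. Since $b_n^2\le(n+1)^{-1}$, one has $y_l^2\le cl^{-3}$. Comparison with (8) shows that $\sum_ll\,y_l^2=\Gamma$.

\step2
Take $k=\sum y_lr^{-l}Y_l$. The Cartesian components of the 1-form $k\sin\theta\,d\varphi$ are harmonic. They are the exterior Poisson integrals of the components of the unit covector $\sin\theta\,d\varphi$ on $S^2$. Hence $|k|\le1$, and the gradients of these components are at most $c/(r-1)$. As $a(t)\le ct$, the form $A$ is Lipschitz. Its magnetic energy is finite by (19) and the equality case of (31), so $A\in\ca_0$. Because $a\le a_\infty$, the first term in (29) is at most $\frac12a_\infty^2\Gamma$.

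It remains to show that $N/\ve\to0$. First,
\[
\|1-k^2\|^2\le4\sum_ly_l^2(1-r^{-l})^2\le c(1+t)^2\sum_ll^{-3}\min(1,l^2\ve^2)\le c(1+t)^2\ve^2|\ln\ve| .\tag{32}
\]
So $R$ obeys (26). By the uniqueness of $\Psi_A$, the function $\Xi$ is independent of $\varphi$. With $v=\langle\Xi,\tau^1\rangle$, formula (20) therefore gives
\[
N\ge\iint\big(v'^2+\ve^2|dv|^2+a^2k^2v^2\big).
\]
Lemma 9 and (32) imply that $\int_1^2\|v\|^2dt\le c|\ln\ve|N$. Thus $\|v(t)\|^2\le c(1+t)|\ln\ve|N$ for all $t$. Now (24) and (30) give $N\le c\,\ve|\ln\ve|N^{1/2}$, and so $N/\ve\le c\,\ve|\ln\ve|^2\to0$.

\step3
Consider any sequence $g\to\infty$, with forms in $\ca_0$ whose excess is bounded. The integral in (29) and the function $R$ depend only on $|k|$, which is Lipschitz on each sphere of radius $r>1$. Write $\kappa^t=|k|(1+\ve t,\cdot)$, with coefficients $\kappa^t_l$. Since $a$ is increasing, (29) and (31) give
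\[
\cx(A)\ge\frac{a(t)^2}{2(1+\ve t)}\sum_ll\,(\kappa^t_l)^2\qquad\text{for each }t\ge1.\tag{33}
\]
So $\kappa^1$ converges in $L^2(S^2)$, along a subsequence, to some $\kappa\ge0$. Also $\|\kappa^t-\kappa^1\|^2\le ct\ve$ for $t\ge1$, by (29). Thus $\kappa^t\to\kappa$ uniformly for $t$ in bounded subsets of $[1,\infty)$.

Take $\Theta=\beta(t)\phi\,\tau^1$ in (24), where $\phi$ is smooth on $S^2$ and $\beta\ge0$ is a non-zero element of $C_c^\infty(1,2)$. For this $\Theta$, the quantity (20) stays bounded along the sequence. Since $N\le2\ve\cx(A)\to0$, the left side of (24) tends to zero. By (30), the right side tends to
\[
\int\beta a^2u\,dt\ \int_{S^2}(1-\kappa^2)\phi\,d\sigma .
\]
As $\phi$ is arbitrary, $\kappa=1$. Fatou's lemma in (33) now gives $\liminf\cx(A)\ge\frac12a(t)^2\Gamma$ along the subsequence, for every $t\ge1$. Let $t\to\infty$ to finish the proof.

\section*{h) The proofs of Theorems 1 and 2}

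\pf{Theorem 1}
By Lemma 3, it suffices to prove (5) when $A$ is regular and in radial gauge. Write the Coulomb potential as $\psi\tau^1$, so that $-\Delta\psi=|\rho|$ and $\psi=(4\pi r)^{-1}$ for $r\ge1$. Take $\Phi$ from Proposition 4, and extend it by $\tau^1$ over the unit ball. Then $\psi\Phi\in\ch_A$, and
\begin{align*}
\int|\na_A(\psi\Phi)|^2&=\int\psi^2|\na_A\Phi|^2+\int\langle\na\psi,\na(\psi|\Phi|^2)\rangle\\
&=\int\psi^2|\na_A\Phi|^2+\int|\rho|\psi .
\end{align*}
The integral $\int\psi^2|\na_A\Phi|^2$ is $(4\pi)^{-2}$ times the left side of (11). Also, $\ce(0)=\frac12g^2\int|\rho|\psi$. So (10), with $\Psi=\psi\Phi$, gives
\[
\El(\bR^3)\ge\ce(0)-\frac{g^2}{32\pi^2}\cdot\frac89\int|B_A|^2=\ce(0)-\frac{g^4}{18\pi^2}\Mag(\bR^3).
\]
This is (5). If $g^2<3\sqrt2\,\pi$ and $\ce(A)=\ce(0)$, then $B_A=0$. Hence $A=h^{-1}dh$ with $h$ constant on the unit ball, and that constant can be taken to be the identity.

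The lower bound in (6) follows from Proposition 7 and (18). The upper bound follows from Proposition 8. The latter also shows that any $A$ with $\ce(A)\le\inf_\ca\ce+g^{-1}$ has excess at most $cg^{-1}\ln g$. Proposition 10 then gives (7).

\pf{Theorem 2}
Propositions 7 and 8 show that $\inf_\ca\cx\to0$, and Proposition 11 shows that $\inf_{\ca_0}\cx\to\frac12a_\infty^2\Gamma$. Subtracting gives (9). The limit is positive because $a_\infty>0$ and every term in (8) is positive.

\end{document}
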